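\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}
\title{Vacuum polarization and stress tensor near Chern--Simons black holes in all odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shiraishi and Maki found the propagator of a conformal scalar field on the odd-dimensional black holes of Ba\~nados, Teitelboim and Zanelli, and evaluated $\langle\varphi^2\rangle$ in five dimensions. We obtain exact convergent expressions for both $\langle\varphi^2\rangle$ and the renormalized stress tensor, in every odd dimension $D$ and for general mass and curvature coupling. For conformal fields in each odd $D\ge5$ we prove that there is exactly one black hole mass at which the stress tensors of a Dirichlet field and a Neumann field cancel everywhere. That black hole is an exact solution of the semiclassical field equations. For other masses we give the first-order back reaction of such pairs of fields on the metric and the entropy.
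\end{abstract}

\section{Introduction}
Quantum fields act on a black hole through their renormalized stress tensor $\langle T_{\mu\nu}\rangle$, which is seldom known exactly. The best understood case is the three-dimensional black hole. It is a quotient of anti-de Sitter space, so the method of images gives the stress tensor \cite{Steif,LO}, and the back reaction can then be studied \cite{MZ,CFMZ}. In four dimensions one generally relies on numerical mode sums \cite{TBO}.

Less is known in higher dimensions. For Schwarzschild--Tangherlini black holes, $\langle\varphi^2\rangle$ has been found at the horizon in five dimensions \cite{FMP} and numerically in the exterior \cite{FQL,TB}. For the stress tensor there are constraints from conservation \cite{MTWY}, large-mass approximations \cite{MS}, and numerical differences between two states on a rotating five-dimensional black hole \cite{MW}.

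Ba\~nados, Teitelboim and Zanelli \cite{BTZ} found black holes in Chern--Simons gravity in all odd dimensions. For $D\ge5$ their curvature is not constant, but the scalar wave equation remains soluble \cite{SM,GPS}. The work closest to ours is that of Shiraishi and Maki \cite{SM}. They constructed the propagator of a massless conformal field and renormalized $\langle\varphi^2\rangle$ for $D=5$. They left the stress tensor and the quantum-corrected thermodynamics open, and we know of no later calculation of either for $D\ge5$.

In this paper we obtain the following results in the Hartle--Hawking state.
\begin{enumerate}
\item[(i)] We find $\langle\varphi^2\rangle$ and every component of $\langle T_{\mu\nu}\rangle$ for $r\ge r_+$, in all odd dimensions and for any mass and coupling for which the field is stable. They are given by (\ref{wv}) and (\ref{Ttt})--(\ref{Tang}).
\item[(ii)] For a collection of conformal fields with Dirichlet or Neumann conditions in $D\ge5$, the total stress tensor vanishes identically if and only if the two kinds are equally numerous and the black hole has one particular mass. No such mass exists for $D=3$.
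\item[(iii)] For equal numbers of the two kinds and any black hole mass, we find the first-order corrections to the metric and the entropy, (\ref{fcorr}) and (\ref{entropy}).
\end{enumerate}

Section 2 describes the background, and section 3 the propagator. We calculate $\langle\varphi^2\rangle$ in section 4 and the stress tensor in section 5. Section 6 treats the conformal field and its back reaction. Section 7 contains a summary.

\section{The black hole spacetime}
Let $D=2m+1$ with $m\ge1$, and put $n=D-2$. The unit sphere $S^n$ has area $\Omega_n=2\pi^m/(m-1)!$. For metrics of the form
\begin{equation}
ds^2=-e^{2\psi(r)}f(r)\,dt^2+\frac{dr^2}{f(r)}+r^2d\Omega^2\,,
\label{metric}
\end{equation}
the Chern--Simons action reduces, up to a surface term, to \cite{BTZ}
\begin{equation}
I=E_0\int dt\,dr\;e^{\psi}\frac{d}{dr}\Big(1+\frac{r^2}{a^2}-f\Big)^m .
\label{action}
\end{equation}
Here $a$ is the anti-de Sitter radius and $E_0$ is the unit of energy set by the gravitational coupling. The black hole of energy $E_0M>0$ has
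\begin{equation}
\psi=0\,,\qquad f=\frac{r^2}{a^2}-\tilde M\,,\qquad \tilde M=(1+M)^{1/m}-1\,.
\end{equation}
We write $b=\sqrt{\tilde M}$. The horizon is at $r_+=ab$ and the temperature is $T=b/2\pi a$. With $A,B$ labelling directions on $S^n$, the curvature is
\begin{gather}
R^t_t=R^r_r=-\frac{2m}{a^2}\,,\qquad
R^A_B=\Big[-\frac{2m}{a^2}+\frac{(n-1)(1+\tilde M)}{r^2}\Big]\delta^A_B\,,\nonumber\\
R=-\frac{2mD}{a^2}+\frac{n(n-1)(1+\tilde M)}{r^2}\,.
\label{ricci}
\end{gather}

Following \cite{SM}, we set $x=\cos\rho=r_+/r$. We also set $\theta=2\pi T\tau$, where $\tau$ is the Euclidean time. The Euclidean metric becomes
\begin{equation}
ds_E^2=\frac{a^2}{x^2}\,d\bar s^2\,,\qquad
d\bar s^2=d\rho^2+\sin^2\!\rho\,d\theta^2+\tilde M\,d\Omega^2\,.
\label{product}
\end{equation}
Thus $d\bar s^2$ is the product of a unit hemisphere and a sphere of radius $b$. The pole of the hemisphere is the horizon, and its equator is spatial infinity.

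\section{Two-point function for general mass and coupling}
The Hartle--Hawking state is defined by the Euclidean Green function $G$ of $-\Box+\mu^2+\xi R$. We introduce
\begin{equation}
\nu^2=m^2+\mu^2a^2-2mD\xi\,,\quad
\epsilon=\xi n(n-1)-(m-1)^2,\quad
c=\epsilon\Big(1+\frac1{\tilde M}\Big).
\end{equation}
The conformal coupling is $\xi_c=n/8m$. From (\ref{ricci}) and the conformal covariance of $-\Box+\xi_cR$, we have $G=(xx'/a^2)^{n/2}\bar G$, where $\bar G$ is the Green function in the metric $d\bar s^2$ of
\begin{equation}
\bar P=H+c+\frac{-\Delta_{S^n}+(m-1)^2}{\tilde M}\,,\qquad
H=-\Delta_{S^2}+\frac14+\frac{\nu^2-1/4}{x^2}\,.
\end{equation}

We take $\nu$ real with $\nu>-1$, and require $\varphi\sim r^{-m-\nu}$ at infinity. For $0<\nu^2<1$ the two signs of $\nu$ give the generalized Dirichlet and Neumann conditions \cite{BF}. The operator $H$ is the Hamiltonian of the oscillator on a sphere \cite{Higgs}. Its eigenfunctions are
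\begin{equation}
e^{in_1\theta}(\sin\rho)^{|n_1|}\,x^{\nu+1/2}\,P^{(|n_1|,\nu)}_{n_2}(\cos2\rho)\,,
\label{modes}
\end{equation}
and they are complete because the Jacobi polynomials are. The eigenvalues are $\lambda_q^2$, where
\begin{equation}
\lambda_q=q+1+\nu\,,\qquad q=|n_1|+2n_2=0,1,2,\dots
\end{equation}
The eigenvalues of $-\Delta_{S^n}+(m-1)^2$ are $k^2$, with $k=m-1,m,\dots$. Put
\begin{equation}
z^2(\lambda)=\tilde M(\lambda^2+c)=\tilde M(\lambda^2+\epsilon)+\epsilon\,,\qquad z_q=z(\lambda_q)\,.
\label{z}
\end{equation}
Then $\bar P$ is strictly positive precisely when
\begin{equation}
z_0^2+(m-1)^2>0\,.
\label{stable}
\end{equation}
This is the stability condition, which we assume throughout. It holds at every $\tilde M$ for the conformal field, and for the minimally coupled field with $\mu^2\ge0$.

Let $\Pi_q$ be the kernel of the projector onto the $q$th eigenspace of $H$, and put
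\begin{equation}
X=\cos\rho\cos\rho'\,,\qquad Y=\sin\rho\sin\rho'\cos(\theta-\theta')\,.
\end{equation}
The projectors have the generating function
\begin{equation}
\mathcal P(u)\equiv\sum_{q=0}^\infty\Pi_q\frac{e^{-\lambda_q|u|}}{2\lambda_q}
=\frac{e^{-\nu\chi}}{4\pi\sqrt X\,\sinh\chi}\,,\qquad
\cosh\chi=\frac{\cosh u-Y}{X}\,.
\label{gen}
\end{equation}
To see this, note that $x^{-2}(d\rho^2+\sin^2\!\rho\,d\theta^2+du^2)$ is the metric of hyperbolic three-space. There $\chi$ is the geodesic distance, and $e^{-\nu\chi}/(4\pi\sinh\chi)$ is a fundamental solution of $-\Delta+\nu^2-1$. Removing the conformal factor shows that the right side of (\ref{gen}) is a fundamental solution of $-\partial_u^2+H$. Near the equator it is $x^{\nu+1/2}$ times a smooth function of $x^2$ and $\theta$, as are the modes (\ref{modes}). The boundary term in Green's identity is therefore $O(x^{2\nu+2})$ and drops out. The coefficient of each mode is then the decaying fundamental solution of $-\partial_u^2+\lambda_q^2$, which proves (\ref{gen}).

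We now use $e^{-\nu\chi}/\sinh\chi=2\sum_j\binom{\nu+2j}{j}(2\cosh\chi)^{-\nu-1-2j}$ and the generating function of the Gegenbauer polynomials. They give the finite sum
\begin{equation}
\Pi_q=\frac{\lambda_q}{\pi}\sum_{0\le j\le q/2}\binom{\nu+2j}{j}X^{\nu+2j+1/2}\,C^{(\nu+2j+1)}_{q-2j}(Y)\,.
\label{Pi}
\end{equation}
Finally, let $\Theta(s;\Omega,\Omega')$ be the heat kernel of $-\Delta_{S^n}+(m-1)^2$. Writing $\bar G$ as the integral of the heat kernel of $\bar P$, and rescaling the proper time by $\tilde M$, we obtain
\begin{equation}
G=\frac{\tilde M}{(rr')^{n/2}}\int_0^\infty ds\sum_{q=0}^\infty\Pi_q\,e^{-sz_q^2}\,\Theta(s;\Omega,\Omega')\,.
\label{G}
\end{equation}

\section{Calculation of $\langle\varphi^2\rangle$}
We use Hadamard renormalization \cite{DF}. For odd $D$ one writes
\begin{equation}
G=U\sigma^{-n/2}+W\,,
\end{equation}
where $2\sigma$ is the squared geodesic distance and $U$ is the Hadamard series. If that series is truncated at high enough order, $W$ is as differentiable as desired. Denoting coincidence limits by square brackets, we shall need
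\begin{equation}
w=\langle\varphi^2\rangle=[W]\,,\qquad v=[\nabla_\Omega\cdot\nabla_{\Omega'}W]\,,
\end{equation}
where $\nabla_\Omega$ is the gradient on the unit $S^n$.

We first show that $W$ can be extracted without knowing $U$. Suppose that also $G=V\bar\sigma^{-n/2}+\tilde W$, where $V$ is smooth, $\bar\sigma$ belongs to $d\bar s^2$, and $W$ and $\tilde W$ are of class $C^N$. In local coordinates put the two points at $p+\zeta e$ and $p+\zeta e'$, with $e\ne e'$. Both $\sigma$ and $\bar\sigma$ equal $\zeta^2$ times a smooth positive function. Since $n$ is odd,
\begin{equation}
\zeta^n(W-\tilde W)=\operatorname{sgn}(\zeta)\times(\text{a smooth function of }\zeta)\,.
\end{equation}
The left side has a two-sided Taylor expansion through order $n+N$. Comparing $\zeta>0$ with $\zeta<0$ shows that all its coefficients vanish. The pairs $e\ne e'$ are dense, so $W$ and $\tilde W$ have the same derivatives through order $N$ at coincidence.

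The heat kernel $\bar K$ of $\bar P$ provides such a decomposition. Near an interior point it has the usual differentiable expansion $(4\pi s)^{-D/2}e^{-\bar\sigma/2s}\sum_ja_js^j$. By finite propagation speed \cite{CGT}, this expansion does not depend on the condition at the equator. The range $s\ge1$ contributes a smooth function to $\bar G$, by (\ref{stable}). For $s\le1$ we have
\begin{equation}
\int_0^1\! ds\,s^{j-D/2}e^{-\bar\sigma/2s}
=\Gamma\Big(\frac n2-j\Big)\Big(\frac{\bar\sigma}2\Big)^{j-n/2}
+\sum_{l=0}^\infty\frac{(-\bar\sigma/2)^l}{l!\,(j-l-n/2)}\,.
\end{equation}
The first term belongs to the singular part. The second results from expanding the exponential and integrating each power of $s$ by analytic continuation. No pole occurs, since $n$ is odd.

Hence any derivative of $W$ at coincidence can be found in three steps. We differentiate the full integrand of (\ref{G}), let the points coincide, and continue the integral with an extra factor $s^{\eta-1}$ from large $\operatorname{Re}\eta$ to $\eta=1$. On compact manifolds this is the known equivalence of point splitting and the local zeta function \cite{Moretti}.

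From now on $\Pi_q$ and $\mathcal P$ are evaluated at coincident points, $X=x^2$ and $Y=1-x^2$, unless we say otherwise. The multiplicities on $S^n$ give
\begin{equation}
[\Theta]=\frac1{\Omega_n(2m-2)!}\sum_{k\in\mathbb Z}p_m(k)\,e^{-sk^2},\qquad
p_m(k)=\prod_{j=0}^{m-2}(k^2-j^2)\,,
\end{equation}
where an empty product is $1$. The angular derivatives in $v$ insert the factor $k^2-(m-1)^2$, which turns $p_m$ into $p_{m+1}$. Therefore
\begin{equation}
w=\frac{\gamma_m\tilde M}{r^n}\sum_q\Pi_qI_m(\eta,z_q)\Big|_{\eta=1},\quad
v=-\frac{\gamma_m\tilde M}{r^n}\sum_q\Pi_qI_{m+1}(\eta,z_q)\Big|_{\eta=1},
\label{cont}
\end{equation}
where $\gamma_m=(-1)^{m-1}\pi/[\Omega_n(2m-2)!]$ and
\begin{equation}
I_\ell(\eta,z)=\frac{(-1)^{\ell-1}}\pi\int_0^\infty ds\,s^{\eta-1}\sum_{k\in\mathbb Z}p_\ell(k)\,e^{-s(k^2+z^2)}\,.
\end{equation}

Sums of this kind on odd spheres are familiar from Kaluza--Klein theory \cite{CW}. As in \cite{SM}, we apply Poisson summation to $k$, with dual index $L$. Let $z>0$. In the term $L=0$, a monomial $k^{2j}$ of $p_\ell$ contributes to the integral
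\begin{equation}
\Gamma(j+\tfrac12)\,\Gamma(\eta-j-\tfrac12)\,z^{2j+1-2\eta}\,,
\label{mono}
\end{equation}
which equals $\pi(iz)^{2j}/z$ at $\eta=1$. The terms $L\ne0$ are Macdonald functions. Their sum is entire in $\eta$ and exponentially small for large $z$, locally uniformly in $\eta$. At $\eta=1$ each equals $(\pi/z)\,p_\ell(iz)\,e^{-2\pi|L|z}$. Adding all terms gives
\begin{equation}
I_\ell(1,z)=h_\ell\equiv\frac{\coth\pi z}{z}\prod_{j=0}^{\ell-2}(z^2+j^2)\,.
\label{h}
\end{equation}
For $\ell\ge m$ both sides are analytic in $z^2>-(m-1)^2$. So (\ref{h}) also covers the finitely many $q$ for which $z_q^2$ may be non-positive.

It remains to continue the sum over $q$. By (\ref{gen}),
\begin{equation}
Z(y)\equiv\sum_q\Pi_q\lambda_q^{-y}=\frac2{\Gamma(y-1)}\int_0^\infty du\,u^{y-2}\,\mathcal P(u)\,.
\label{Z}
\end{equation}
At coincidence $\sinh(\chi/2)=x^{-1}\sinh(u/2)$ for $u>0$, so $\chi$ extends to an odd analytic function of $u$. Thus $\mathcal P$ has a Laurent series with a simple pole at $u=0$. It follows that $Z$ is meromorphic, and that $Z(1-2j)$ is $2\,(2j)!$ times the coefficient of $u^{2j}$. The even part of the Laurent series is $-\sinh\nu\chi/(4\pi x\sinh\chi)$, and
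\begin{equation}
\frac{\sinh\nu\chi}{\sinh\chi}=\sum_{l=0}^\infty\frac{g_l}{(2l+1)!}\Big(2\sinh\frac\chi2\Big)^{2l},\qquad
g_l=\nu\prod_{j=1}^l(\nu^2-j^2)\,.
\end{equation}
So for $j\ge0$ the value $Z(1-2j)$ is a polynomial in $1/x$:
\begin{equation}
Z(1-2j)=-\frac1{2\pi}\sum_{l=0}^j\frac{g_l}{(2l+1)!\;x^{2l+1}}\,
\frac{d^{2j}}{du^{2j}}\Big(2\sinh\frac u2\Big)^{2l}\bigg|_{u=0}.
\label{Zval}
\end{equation}

Let $h(\lambda)$ be a function that behaves at large $\lambda$ as a finite sum $\sum_{j\ge0}\beta_j\lambda^{2j-1}$ plus $O(\lambda^{-3})$. We define the linear operation
\begin{equation}
\mathcal S[h]=\sum_j\beta_jZ(1-2j)+\sum_{q=0}^\infty\Pi_q\Big\{h(\lambda_q)-\sum_j\beta_j\lambda_q^{2j-1}\Big\}.
\label{S}
\end{equation}
Since $\Pi_q\ge0$ and $\mathcal P(u)=O(1/u)$, we have $\sum_{\lambda_q\le\Lambda}\Pi_q=O(\Lambda^2)$. The series in (\ref{S}) therefore converges absolutely.

Expanding (\ref{mono}) binomially in $c/\lambda^2$ gives
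\begin{equation}
I_\ell(\eta,z(\lambda))=\sum_{j=0}^{\ell-1}\beta_j(\eta)\,\lambda^{2j+1-2\eta}+O(\lambda^{-1-2\operatorname{Re}\eta})\,,
\end{equation}
locally uniformly away from half-odd-integer $\eta$. In (\ref{cont}) the remainder can be summed for $\operatorname{Re}\eta>1/2$. The other terms sum to $\beta_j(\eta)Z(2\eta-2j-1)$, which is regular at $\eta=1$. We conclude that, in every odd dimension,
\begin{equation}
\boxed{\;\langle\varphi^2\rangle=w=\frac{\gamma_m\tilde M}{r^{n}}\,\mathcal S[h_m]\,,\qquad
v=-\frac{\gamma_m\tilde M}{r^{n}}\,\mathcal S[h_{m+1}]\,.\;}
\label{wv}
\end{equation}
Here $h_\ell$ is regarded as a function of $\lambda$ through (\ref{z}).

One may also subtract the terms $\lambda^{-3},\lambda^{-5},\dots$ in (\ref{S}), and restore them by the convergent integrals (\ref{Z}). The series then converges as fast as any chosen power of $q$. In that form it can be differentiated term by term, since derivatives of eigenfunctions grow at most polynomially on compact sets.

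As an example take $D=5$, where $\gamma_2=-1/4\pi$ and $\epsilon=6\xi-1$. Then
\begin{align}
a^3\langle\varphi^2\rangle={}&\frac{\nu(\nu^2-1)}{24\pi^2}+\frac{\nu c\,x^2}{16\pi^2}\nonumber\\
&-\frac{x^3}{4\pi}\sum_{q=0}^\infty\Pi_q\Big\{\sqrt{\lambda_q^2+c}\,\coth\pi z_q-\lambda_q-\frac c{2\lambda_q}\Big\}.
\label{five}
\end{align}

We shall also need $w$ at large $r$. The series in (\ref{S}) is bounded by a constant times $Z(3)$. The function $e^{-\nu\chi}/\sinh\chi$ decreases to zero, $\chi\ge u$, and $\chi\to\infty$ as $x\to0$. Dominated convergence in (\ref{Z}) then gives $xZ(3)\to0$, so the series contributes $o(r^{1-n})$ to $w$. For $m\ge2$ the two leading coefficients of $h_m$ are
\[
\beta_{m-1}=b^{2m-3},\qquad
\beta_{m-2}=(2m-3)\,b^{2m-3}\Big[\frac c2+\frac{(m-1)(m-2)}{6\tilde M}\Big].
\]
Using (\ref{Zval}), we find for $D\ge5$
\begin{equation}
w=-\frac{\gamma_m}{2\pi a^n}\Big\{\frac{g_{m-1}}n
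+g_{m-2}\Big[\frac\epsilon2+\frac{(m-1)(m-2)}6\Big]\frac{(1+\tilde M)a^2}{r^2}\Big\}+o(r^{-2})\,.
\label{far}
\end{equation}

\section{Calculation of $\langle T_{\mu\nu}\rangle$}
Put $S_{\mu\nu}=[\partial_\mu\partial_{\nu'}W]$. In odd dimensions $W$ satisfies the homogeneous wave equation, and the Hadamard prescription gives the conserved tensor \cite{DF}
\begin{equation}
\langle T_{\mu\nu}\rangle=S_{\mu\nu}+\big(\xi-\tfrac14\big)g_{\mu\nu}\Box w+\xi(R_{\mu\nu}-\nabla_\mu\nabla_\nu)w\,.
\label{T}
\end{equation}
One may add conserved local tensors multiplied by odd powers of the field mass. These renormalize the gravitational couplings and we set them to zero. They are absent for a massless field.

By symmetry $S^\mu_\nu$ is diagonal, with three independent components. The definition of $v$ and the wave equation give two relations:
\begin{equation}
S^A_B=\frac{v}{nr^2}\,\delta^A_B\,,\qquad
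S^t_t+S^r_r+\frac v{r^2}=\frac12\Box w-(\mu^2+\xi R)w\,.
\label{two}
\end{equation}

A third relation is special to this background. By (\ref{Pi}), each term in the integrand of (\ref{G}) depends on the two hemisphere points only through $X$ and $Y$. It can thus be written as a smooth function $\mathcal K(\sqrt{rr'},X+Y)$. Now $X+Y$ is the cosine of the distance on the hemisphere. At coincidence its first derivatives vanish, and its mixed second derivative is the metric of the hemisphere. The dependence on $X+Y$ therefore contributes equally to $S^t_t$ and $S^r_r$. The dependence on $\sqrt{rr'}$ contributes only to $S_{rr}$, by the amount $\frac14(\partial_r^2+r^{-1}\partial_r)\mathcal K(r,1)$. This linear relation survives the sum over $q$, the integral over $s$ and the continuation in $\eta$. Hence, with primes now denoting $d/dr$,
\begin{equation}
S^r_r-S^t_t=\frac f4\Big(w''+\frac{w'}r\Big).
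\label{third}
\end{equation}

Solving (\ref{two}) and (\ref{third}) and substituting in (\ref{T}), we obtain the complete stress tensor:
\begin{align}
\langle T^t_t\rangle={}&-\frac v{2r^2}+\xi\Box w-\frac f8\Big(w''+\frac{w'}r\Big)\nonumber\\
&-\frac12(\mu^2+\xi R)w-\frac\xi{a^2}(2mw+rw')\,,
\label{Ttt}\\
\langle T^r_r\rangle={}&\langle T^t_t\rangle+f\Big\{\big(\tfrac14-\xi\big)w''+\frac{w'}{4r}\Big\},
\label{Trr}\\
\langle T^A_B\rangle={}&\Big\{\frac v{nr^2}+\big(\xi-\tfrac14\big)\Box w-\xi\frac{fw'}r\Big\}\delta^A_B+\xi R^A_B\,w\,.
\label{Tang}
\end{align}
Here $\Box w=r^{-n}(r^nfw')'$, and $w$ and $v$ are given by (\ref{wv}).

The horizon is an interior point of the Euclidean manifold, so these expressions are finite there. Equation (\ref{Trr}) shows that the radial null energy is determined by $\langle\varphi^2\rangle$ alone, for any mass and coupling.

\section{The conformal field and its back reaction}
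Now let $\mu=0$ and $\xi=n/8m$. Then
\begin{equation}
\nu=\pm\frac12\,,\qquad \epsilon=\frac{m-1}{4m}\,,\qquad n^2\epsilon=(m-1)^2+\epsilon\,.
\label{conf}
\end{equation}
Consider $\mathcal N_+$ Dirichlet fields ($\nu=\frac12$) and $\mathcal N_-$ Neumann fields ($\nu=-\frac12$). Put $\mathcal N=\mathcal N_++\mathcal N_-$ and $\alpha=(\mathcal N_+-\mathcal N_-)/\mathcal N$. Expectation values below are averages per field. The average propagator is the one labelled by $\alpha$ in \cite{SM}, and $\alpha=0$ also describes a single field with the transparent condition \cite{AIS}.

For $\nu=\pm\frac12$, equation (\ref{gen}) is a combination of two generating functions of Legendre polynomials. The averages are thus obtained by the substitutions
\begin{equation}
\lambda_q=q+\frac12\,,\qquad
\Pi_q=\frac{\lambda_q}{2\pi}\{1-\alpha P_q(-\cos2\rho)\}\,,\qquad
g_l\to\alpha\,g_l\big|_{\nu=1/2}\,.
\label{subs}
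\end{equation}
With these, (\ref{five}) reproduces the five-dimensional result of \cite{SM} term by term.

Suppose first that $\alpha\ne0$ and $D\ge5$. Equation (\ref{Trr}) becomes
\[
\langle T^r_r\rangle-\langle T^t_t\rangle=\frac f{8m}\Big(w''+\frac{2m}rw'\Big).
\]
This vanishes identically only if $w$ is a linear combination of $1$ and $r^{-n}$. But $n\ge3$, while the coefficient of $r^{-2}$ in (\ref{far}) is not zero. So for $\alpha\neq0$ the stress tensor never vanishes identically.

Now let $\alpha=0$. The polynomial terms in (\ref{S}) cancel, and $w$ and $v$ are proportional to $r^{-n}$. Equations (\ref{Ttt})--(\ref{Tang}) reduce to
\begin{equation}
\langle T^\mu_\nu\rangle=\frac{F}{r^D}\operatorname{diag}\Big(1,1,-\frac2n,\dots,-\frac2n\Big),\qquad
F=-\frac{r^n}2(v+n^2\epsilon w)\,.
\label{TF}
\end{equation}
By (\ref{z}) and (\ref{conf}), $h_{m+1}-n^2\epsilon h_m=\tilde M(\lambda^2+\epsilon)h_m$. Therefore
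\begin{equation}
F=\tfrac12\gamma_m\tilde M^2\,\mathcal S[(\lambda^2+\epsilon)h_m]\,.
\label{F}
\end{equation}
For $D=3$ we have $\epsilon=0$. Expanding $\coth\pi z$ in exponentials then gives
\[
F=\frac{b^3}{16\sqrt2\,\pi}\sum_{L=1}^\infty\frac{\cosh2\pi Lb+3}{(\cosh2\pi Lb-1)^{3/2}}\,.
\]
This is the known result \cite{Steif,MZ}, and it is positive for every mass.

For $D\ge5$ we write
\begin{equation}
h_m=E(z)+\frac{2E(z)}{e^{2\pi z}-1}\,,\qquad E(z)=z\prod_{j=1}^{m-2}(z^2+j^2)\,.
\end{equation}
The second term needs no subtraction. To treat the first, let $\mathcal E$ be any odd polynomial, and set $\phi(\lambda)=\lambda\,\mathcal E(z)-\sum_j\beta_j\lambda^{2j}$, where $z=b\lambda\sqrt{1+c/\lambda^2}$ and the $\beta_j$ are the subtraction coefficients of $\mathcal E(z)$. The function $\phi$ is even, is $O(\lambda^{-2})$ at infinity, and is analytic off the cut from $-i\sqrt c$ to $i\sqrt c$. The integral of $\pi\tan(\pi\lambda)\phi(\lambda)$ over a large circle of integer radius tends to zero. Its residues at the half-odd integers are $-\phi$. On the two sides of the cut, $\lambda=iy\pm0$, we have $z=\pm b\sqrt{c-y^2}$. It follows that
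\begin{equation}
2\pi\,\mathcal S[\mathcal E(z)]=\sum_{q=0}^\infty\phi(\lambda_q)
=-\int_0^{\sqrt c}dy\;y\tanh(\pi y)\,\mathcal E\big(b\sqrt{c-y^2}\big)\,.
\end{equation}
We apply this to $\mathcal E=(z^2-\epsilon)E(z)/\tilde M$ and obtain
\begin{equation}
\boxed{\;F=\frac{\gamma_m\tilde M^2}{4\pi}\,(J_1-J_2)\,,\;}
\label{FJ}
\end{equation}
where
\begin{align}
J_1&=\sum_{q=0}^\infty2\lambda_q(\lambda_q^2+\epsilon)\,\frac{E(z_q)}{e^{2\pi z_q}-1}\,,\\
J_2&=\int_0^{\sqrt c}dy\;y\tanh(\pi y)\,(\epsilon-y^2)\,E\Big(\sqrt{\epsilon+\tilde M(\epsilon-y^2)}\Big).
\end{align}

Both are continuous functions of $\tilde M$, and we now show that they cross exactly once. The product formula for $\sinh\pi z$ gives
\begin{equation}
\frac{E(z)}{e^{2\pi z}-1}=\frac{[(m-2)!]^2}{2\pi}\,e^{-\pi z}\prod_{j=m-1}^\infty\Big(1+\frac{z^2}{j^2}\Big)^{-1},
\end{equation}
which is strictly decreasing for $z>0$. Each $z_q$ increases with $\tilde M$, so $J_1$ is strictly decreasing. It tends to zero as $\tilde M\to\infty$. It tends to $+\infty$ as $\tilde M\to0$, because every $z_q$ then tends to $\sqrt\epsilon$.

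In $J_2$, extend the integrand by zero to $y>\sqrt c$, and recall that $E$ is increasing with $E(0)=0$. For $y^2<\epsilon$ the factor $\epsilon-y^2$ is positive and the argument of $E$ increases with $\tilde M$. For $y^2>\epsilon$ the factor is negative and the argument decreases. In both cases the integrand is non-decreasing in $\tilde M$, and hence so is $J_2$. At large mass,
\begin{equation}
J_2\sim\tilde M^{m-3/2}\int_0^{\sqrt\epsilon}dy\;y\tanh(\pi y)\,(\epsilon-y^2)^{m-1/2}\longrightarrow+\infty\,.
\label{large}
\end{equation}
Thus $J_1-J_2$ decreases strictly from $+\infty$ to $-\infty$, and has a single zero $\tilde M_*$.

The black hole solves the vacuum equations. It therefore solves the semiclassical equations exactly when $\langle T_{\mu\nu}\rangle$ vanishes. We have proved the following statement.
\begin{quote}
\emph{In every odd dimension $D\ge5$, the black hole with $\mathcal N_+$ Dirichlet and $\mathcal N_-$ Neumann conformal scalars in the Hartle--Hawking state is an exact solution of the semiclassical equations if and only if $\mathcal N_+=\mathcal N_-$ and $\tilde M=\tilde M_*$.}
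\end{quote}
The value $\tilde M_*$ depends only on $D$, and no expansion in $\mathcal N$ or in the gravitational coupling is involved. The energy density $-F/r^D$ has the sign $(-1)^m$ for $\tilde M<\tilde M_*$, and the opposite sign for $\tilde M>\tilde M_*$. By (\ref{large}), its value at the horizon has a non-zero limit at large mass, whereas for $D=3$ it tends to zero.

In five dimensions, where $\epsilon=1/8$ and $E=z$, elementary bounds locate $\tilde M_*$. For an upper bound on $J_2$ we drop the negative part of the integrand and use $\tanh\pi y\le\pi y$. For a lower bound we replace the decreasing function $y^{-1}\tanh\pi y$ by its value at $y=\sqrt\epsilon$. This gives
\begin{equation}
\frac{\tanh\pi\sqrt\epsilon}{\sqrt\epsilon}\;\frac{\pi b\,c^2(2\epsilon-c)}{32}\le J_2\le\frac{2\pi}{15}\,\epsilon^3\sqrt{1+\tilde M}\,.
\end{equation}
At $\tilde M=3/2$ we have $J_2<1.3\times10^{-3}$, while the first term of $J_1$ exceeds $1.7\times10^{-3}$. At $\tilde M=5/2$ we have $J_2>8\times10^{-4}$. There the first term of $J_1$ is below $6\times10^{-4}$, and $z_q>3\lambda_q/2$ bounds the remaining terms by $2\times10^{-5}$ in total. Hence
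\begin{equation}
\tfrac32<\tilde M_*<\tfrac52\qquad(D=5)\,.
\end{equation}

For other masses we keep $\alpha=0$ and work to first order in $\mathcal N/aE_0$. Varying (\ref{action}) with the source included gives
\begin{align}
E_0\frac d{dr}\Big(1+\frac{r^2}{a^2}-f\Big)^m&=-\mathcal N\Omega_nr^n\langle T^t_t\rangle\,,\\
2mE_0\Big(1+\frac{r^2}{a^2}-f\Big)^{m-1}f\psi'&=\mathcal N\Omega_nr^n\big(\langle T^r_r\rangle-\langle T^t_t\rangle\big).
\end{align}
The angular equations follow from conservation. With the source (\ref{TF}) we may set $\psi=0$, and
\begin{equation}
f=1+\frac{r^2}{a^2}-\Big(1+M+\frac Qr\Big)^{1/m},\qquad Q=\frac{\mathcal N\Omega_nF}{E_0}\,.
\label{fcorr}
\end{equation}
This extends the three-dimensional solution of \cite{MZ}. The correction decays at infinity, so the total energy is still $E_0M$.

We compare the corrected and classical black holes at the same temperature, and now let $\tilde M$ stand for $(2\pi aT)^2$. The horizon conditions $f=0$ and $f'=4\pi T$ give
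\begin{equation}
\delta r_+=-\frac{a^2Q}{2mr_+^2(1+\tilde M)^{m-1}}\,,\qquad \delta M=-\frac{2Q}{r_+}\,.
\end{equation}
By (\ref{FJ}), the energy shifts by $E_0\,\delta M=-\mathcal N\Omega_n\gamma_mT\tilde M(J_1-J_2)$.

Write the shift of the free energy as $\mathcal NT\Phi(\tilde M)$. The first law requires $E_0\,\delta M=-2\mathcal NT\tilde M\,d\Phi/d\tilde M$, that is, $d\Phi/d\tilde M=\frac12\Omega_n\gamma_m(J_1-J_2)$. Differentiation confirms that, up to a constant,
\begin{align}
\Phi=\frac{(-1)^m\pi}{(2m-2)!}\bigg\{&\sum_{q=0}^\infty2\lambda_q\int_{z_q}^\infty\frac{zE(z)\,dz}{e^{2\pi z}-1}\nonumber\\
&+\int_0^{\sqrt c}dy\;y\tanh(\pi y)\int_0^{b\sqrt{c-y^2}}zE(z)\,dz\bigg\}.
\end{align}
The correction to the entropy at fixed temperature is therefore
\begin{equation}
\delta S=-\mathcal N\big\{\Phi+\Omega_n\gamma_m\tilde M(J_1-J_2)\big\}+\text{const}\,.
\label{entropy}
\end{equation}
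The monotonicity of $J_1-J_2$ means that $(-1)^m\Phi$ is strictly convex in $\tilde M$. Its minimum lies at the self-consistent mass $\tilde M_*$.

\section{Summary and prospects}
We have found $\langle\varphi^2\rangle$ and $\langle T_{\mu\nu}\rangle$ for a stable scalar field of general mass and coupling on the Chern--Simons black hole, in every odd dimension. The five-dimensional conformal result of \cite{SM} and the three-dimensional stress tensor of \cite{Steif} are recovered as special cases.

For $D\ge5$ the conformal stress tensor contains the term $J_2$, which has no three-dimensional counterpart. It cancels $J_1$ at exactly one mass. With equal numbers of Dirichlet and Neumann fields, the black hole of that mass solves the semiclassical equations exactly. At other masses we have obtained the metric and the entropy to first order.

Several questions remain. We have not studied the stability of the self-consistent black hole under time-dependent perturbations. We have not solved the back reaction for $\alpha\ne0$ or for massive fields, although section 5 supplies the source. Robin conditions would need a different argument, since the generating function (\ref{gen}) does not apply to them.

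\end{document}
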